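# A topological characterization of the spaces in which Prohorov's theorem holds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the separable metrizable spaces in which every weakly compact set of Borel probability measures is uniformly tight. The characterization is a covering property of the remainder of a compactification and does not mention measures. The main step shows that every separable metrizable Prohorov space has a Menger remainder. This strengthens Preiss's theorem and answers a question of Krupski. We also construct universally measurable non-Polish Prohorov subspaces of $[0,1]$ in Laver's model for the Borel Conjecture, and from $2^{\aleph_0}<2^{\aleph_1}$. Finally, we show that continuous open maps do not preserve the Prohorov property.

## 1. Introduction

A set $M$ of measures on a space $X$ is *uniformly tight* if for every $\varepsilon>0$ there is a compact $K\subseteq X$ with $\mu(X\setminus K)\le\varepsilon$ for all $\mu\in M$. A Tychonoff space is *Prohorov* if every weakly compact set of Radon probability measures on it is uniformly tight.

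We say that *Prohorov's theorem holds in $X$* if the same is true for Borel probability measures. For separable metrizable $X$, this means that $X$ is Prohorov and universally measurable.

### Previous results

Prohorov [14] proved that his theorem holds in Polish spaces. Davies [4] found a $\sigma$-compact metric space in which it fails. Preiss [13] proved that $\mathbb Q$ is not Prohorov. Consequently, metrizable Prohorov spaces are hereditarily Baire, and coanalytic ones are Polish. By a theorem of Wójcicka [16], the space of Radon probability measures on a metrizable Prohorov space is also hereditarily Baire.

In the other direction, Bouziad [3] proved that consonant Tychonoff spaces are Prohorov. Jordan [8] characterized consonance of separable metrizable spaces by a game played on the remainder of a compactification.

The following problems remained. The first three are discussed by Krupski [9].

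1. Find a topological description of Prohorov spaces, for instance in terms of the remainder.
2. If a metrizable space $X$ is Prohorov, is the hyperspace $K(X)$ of nonempty compact sets hereditarily Baire [9, Question 5.5]?
3. Is there in ZFC a non-Polish, universally measurable Prohorov subspace of $[0,1]$ [2, p. 225]?
4. Do continuous open surjections preserve the Prohorov property? This question goes back to Topsøe [15]; see [2, §8.10].

### New results

A *$k$-cover* of a space $Y$ is a family of open sets such that every compact subset of $Y$ lies in one of them. A *list* is a nonempty finite sequence $\mathcal V=(V_1,\dots,V_m)$ of sets, with repetitions allowed. Put
$$f_{\mathcal V}(y)=\frac{|\{i:y\in V_i\}|}{m}.$$

**Definition.** A space $Y$ has *property* (F) if, for every sequence $(\mathcal U_n)$ of $k$-covers of $Y$, there are lists $\mathcal V_n$ of members of $\mathcal U_n$ such that
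$$\sum_n f_{\mathcal V_n}(y)=\infty\qquad\text{for every }y\in Y.$$

It is equivalent to require only that the sum be at least $1$, since the sequence of covers can be split into infinitely many subsequences.

Recall that $Y$ is *Menger* if from every sequence of open covers one can select finite subfamilies that together cover $Y$. It is *Rothberger* if one set from each cover suffices. Clearly
$$\text{Rothberger or $\sigma$-compact}\ \Longrightarrow\ \text{(F)}\ \Longrightarrow\ \text{Menger}.$$

**Theorem A.** *Let $X$ be a subspace of a compact metrizable space $Z$. Prohorov's theorem holds in $X$ if and only if $Z\setminus X$ has property* (F).

This solves Problem 1 for universally measurable separable metrizable spaces. The main ingredient needs no measurability assumption, and it solves Problem 2.

**Theorem B.** *If $X$ is a Prohorov subspace of a compact metrizable space $Z$, then $Z\setminus X$ is Menger. Consequently, $K(X)$ is hereditarily Baire for every metrizable Prohorov space $X$.*

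Analytic Menger spaces are $\sigma$-compact by Hurewicz's theorem, so Theorem B contains Preiss's results quoted above.

For Problem 3, Krupski suggested trying complements of the ZFC examples of Menger sets that are not $\sigma$-compact. The standard examples contain no Cantor set, so the following corollary applies to them.

**Corollary C.** *Suppose that $Y\subseteq[0,1]$ contains no Cantor set. Prohorov's theorem holds in $[0,1]\setminus Y$ if and only if $Y$ is Rothberger.*

The "if" direction also follows from [3, 8]; see [6, §1]. An uncountable Rothberger set of reals exists exactly when the Borel Conjecture fails [11]. So this approach to Problem 3 works exactly when the Borel Conjecture fails.

We give two other constructions. One uses the following covering principle.

> **(L)** For all finite sets $A_n$, the product $\prod_n A_n$ is a union of at most $\aleph_1$ sets $\prod_n S_n$ with $S_n\subseteq A_n$ and $|S_n|\le n+1$.

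This holds in every extension of a model of CH by a forcing with the Laver property. In particular it holds in the Laver and Mathias models, where the Borel Conjecture is true [1]. The other construction uses the weak diamond principle $\diamondsuit(2,=)$ of [12], recalled in Section 5.2, or a counting argument.

**Theorem D.** *Each of the assumptions* (L), $\ 2^{\aleph_0}<2^{\aleph_1}$, *and* $\diamondsuit(2,=)$ *implies that there is a non-Polish subspace of $[0,1]$ in which Prohorov's theorem holds.*

To my knowledge, these are the first examples in models of the Borel Conjecture. I do not settle Problem 3 in ZFC. A model with no example would have to satisfy the Borel Conjecture and violate all three assumptions of Theorem D. In particular, it cannot be obtained from a model of CH by a forcing with the Laver property.

Problem 4 has a negative answer.

**Theorem E.**

(a) *There is a countable Tychonoff Prohorov space that admits a continuous open map onto $\mathbb Q$.*

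(b) *Under CH, there is a universally measurable Prohorov subspace $X$ of the Cantor set that admits a continuous open map onto a non-Prohorov subspace of the Cantor set. This $X$ is not consonant.*

Thus consonance, the best previously known sufficient condition, is not provably necessary, even for universally measurable sets of reals.

## 2. Preliminaries

Throughout, $(Z,d)$ is a compact metric space, $X\subseteq Z$ is nonempty, and $Y=Z\setminus X$. Let $\mathcal M(Z)$ be the compact metrizable space of positive Borel measures on $Z$ of total mass at most $1$, with the weak topology. The map $\mu\mapsto\mu(A)$ is lower semicontinuous for open $A$ and upper semicontinuous for closed $A$.

A measure is *carried by* a set $A$ if some $\sigma$-compact subset of $A$ has full measure. We use two standard facts [2, Chapters 7–8]:

- The Radon probability measures on $X$ are identified, homeomorphically, with the probability measures on $Z$ carried by $X$.
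- All Borel probability measures on $X$ are Radon if and only if $X$ is universally measurable in $Z$.

For $M\subseteq\mathcal M(Z)$, call $A\subseteq Z$ *$M$-small* if for every $\varepsilon>0$ there is an open $U\supseteq A$ with $\mu(U)\le\varepsilon$ for all $\mu\in M$.

**Lemma 2.1.** *If $M$ is compact, $S$ is $\sigma$-compact, and $\mu(S)=0$ for all $\mu\in M$, then $S$ is $M$-small.*

*Proof.* Countable unions of $M$-small sets are $M$-small, so assume that $S$ is compact. The upper semicontinuous functions $\mu\mapsto\mu\{z:d(z,S)\le 1/n\}$ decrease to $0$ on $M$. By Dini's theorem they converge uniformly. ∎

**Lemma 2.2.**

(a) *$X$ is Prohorov if and only if $Y$ is $M$-small for every compact $M\subseteq\mathcal M(Z)$ whose members are carried by $X$.*

(b) *Prohorov's theorem holds in $X$ if and only if $Y$ is $M$-small for every compact $M\subseteq\mathcal M(Z)$ whose members vanish on all compact subsets of $Y$.*

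*Proof.* For probability measures, (a) restates the definition. For general $M$, fix $x_0\in X$ and replace $\mu$ by $\mu+(1-\mu(Z))\delta_{x_0}$.

If $X$ is universally measurable, a measure vanishing on all compact subsets of $Y$ is carried by $X$. This gives the forward direction of (b).

Conversely, the condition in (b) implies the one in (a), so it remains to prove universal measurability. Given $\mu$, choose a $\sigma$-compact $S\subseteq Y$ of maximal measure. Applying the condition to the single measure $\mu|_{Z\setminus S}$ shows that $Y\setminus S$ is $\mu$-null. ∎

## 3. Proof of Theorem B

We prove a stronger statement. The construction was suggested by Davies's example [4].

**Proposition 3.1.** *If $Y$ is not Menger, there is a compact set $M$ of probability measures, each carried by a countable subset of $X$, such that every compact subset of $X$ is null for some member of $M$.*

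*Proof.* Let $\mathcal G_n$ be covers of $Y$ by open subsets of $Z$ witnessing that $Y$ is not Menger. Put
$$C_n=Z\setminus\bigcap_{k\le n}\bigcup\mathcal G_k,\qquad S=\bigcup_n C_n.$$
The sets $C_n$ form an increasing sequence of compact subsets of $X$. For $r>0$, the compact set $\{z:d(z,C_n)\ge r\}$ is covered by finitely many members of $\mathcal G_n$. Therefore:

$$\text{for all }r_0,r_1,\ldots>0\text{ there is }y\in Y\text{ with }d(y,C_n)<r_n\text{ for every }n.\tag{1}$$

**The measures.** A *tree* will be a nonempty finite set $T\subseteq2^{<\omega}$, closed under initial segments, in which each node has zero or two immediate successors. Enumerate its nodes as $\sigma_0,\sigma_1,\dots$ in lexicographic order. This is the depth-first order: first the root, then the entire left subtree, then the entire right subtree.

For $t\in\omega$, a *$t$-labelling* of $T$ is a map $x:T\to S$ such that
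$$x(\sigma_i)\in C_{t+i}\quad(i\ge0),\qquad d\big(x(\sigma_i),x(\sigma_i^-)\big)\le2^{-(t+i)}\quad(i\ge1).$$
Here $\sigma^-$ denotes the immediate predecessor of $\sigma$. Let $M$ be the closure in $\mathcal M(Z)$ of the set of probability measures
$$\mu_{T,x}=\sum_{\sigma\text{ a leaf of }T}2^{-|\sigma|}\,\delta_{x(\sigma)},$$
where $T$ is a tree and $x$ is a $0$-labelling of $T$.

**Claim 1.** *Every $\mu\in M$ is carried by a countable subset of $S$.*

Let $\mu_{T_k,x_k}\to\mu$. If the sizes $|T_k|$ are bounded along a subsequence, we may assume that $T_k$ is constant and that all labels converge. Then $\mu$ has finite support in $S$.

Otherwise $|T_k|\to\infty$. The node with index $i$ in any tree has length at most $i$. Passing to a diagonal subsequence, we may assume for each $i$ that the $i$-th node of $T_k$ is eventually a fixed $\sigma_i$, and that $x_k(\sigma_i)\to z_i\in C_i$.

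For $v\in2^\omega$, let $\varphi_k(v)$ be the label of the leaf of $T_k$ that is an initial segment of $v$. Then $\mu_{T_k,x_k}$ is the image of the coin-tossing measure under $\varphi_k$.

At most one $v$ extends infinitely many of the $\sigma_i$. Indeed, suppose that $v<_{\rm lex}w$ both do. Some $\sigma_i$ is an initial segment of $w$ but not of $v$. Every initial segment of $v$ precedes this $\sigma_i$, so only finitely many of them occur in the sequence, a contradiction.

For any other $v$, let $i$ be the largest index with $\sigma_i\subset v$. Fix $n\ge i$. For large $k$, the nodes of $T_k$ along $v$ beyond $\sigma_i$ have distinct indices greater than $n$. Hence
$$d(\varphi_k(v),x_k(\sigma_i))\le\sum_{j>n}2^{-j}=2^{-n}.$$
It follows that $\varphi_k(v)\to z_i$. By dominated convergence, $\mu$ is carried by $\{z_i:i\in\omega\}$. This proves Claim 1.

**Claim 2.** *For every open $U\supseteq Y$ there is $\mu\in M$ with $\mu(U)=1$.*

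Call $z$ *$t$-good* if some tree has a $t$-labelling with root label $z$ and all leaf labels in $U$. We must find a $0$-good point. First observe:

$$\begin{gathered}\text{if $z\in C_t$, and for each $u>t$ there is a $u$-good point}\\ \text{within distance $2^{-u}$ of $z$, then $z$ is $t$-good.}\end{gathered}\tag{2}$$

To see this, label the root by $z$. As the left subtree, attach a labelled tree supplied by the hypothesis for $u=t+1$. If that tree has $m$ nodes, attach as the right subtree one supplied for $u=t+1+m$.

Let
$$R=\{z\in S: z\text{ is $t$-good for every $t$ with }z\in C_t\}.$$
One-node trees show that $U\cap S\subseteq R$.

Each set $R\cap C_m$ is closed. Indeed, let $z$ be in its closure. By (2), $z$ is $t$-good for every $t\ge m$. For the $t<m$ with $z\in C_t$, apply (2) by downward induction, using $z$ itself as the $u$-good point. So $z\in R$.

Suppose that $R\cap C_0=\emptyset$. We choose positive numbers $r_n$ decreasing to $0$ such that the sets
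$$B_n=\{z:d(z,C_k)\le2r_k\text{ for all }k<n\}$$
satisfy
$$R\cap C_n\cap B_n=\emptyset.\tag{3}$$
This holds for $n=0$. If it holds for $n$, the compact set $R\cap C_{n+1}\cap B_n$ is disjoint from $C_n$. So any sufficiently small $r_n$ gives (3) for $n+1$.

Take $y$ as in (1), and $z_n\in C_n$ with $d(y,z_n)<r_n$. For $k<n$ we have $d(z_n,C_k)<r_n+r_k\le2r_k$, so $z_n\in C_n\cap B_n$. Since $z_n\to y\in U$, we also have $z_n\in U\cap S\subseteq R$ for large $n$. This contradicts (3) and proves Claim 2.

For a compact $K\subseteq X$, apply Claim 2 to $U=Z\setminus K$. ∎

The first assertion of Theorem B follows. For the second, we use two known results:

- A metrizable space is hereditarily Baire if and only if it contains no closed copy of $\mathbb Q$ (Hurewicz; see [5] for the nonseparable case).
- For separable metrizable $X$, the space $K(X)$ is hereditarily Baire if and only if the remainder of a metrizable compactification of $X$ is Menger (Gartside, Medini and Zdomskyy; see [9, Corollary 1.2]).

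Let $X$ be metrizable and Prohorov, and suppose that $K(X)$ contains a closed copy $\mathcal Q$ of $\mathbb Q$. The closure $X_0$ of $\bigcup\mathcal Q$ in $X$ is separable. It is Prohorov because it is closed in $X$. Thus its remainder is Menger, and $K(X_0)$ is hereditarily Baire. But $\mathcal Q$ is closed in $K(X_0)$, a contradiction. ∎

## 4. The characterization

### Proof of Theorem A: sufficiency

Assume that $Y$ has (F). Let $M$ be a compact set of measures vanishing on all compact subsets of $Y$, and let $\varepsilon>0$. Let $\mathcal U_n$ consist of the open sets $U\subseteq Z$ with
$$\sup_{\mu\in M}\mu(U)\le\varepsilon2^{-n-1}.$$
By Lemma 2.1, their traces on $Y$ form a $k$-cover.

Choose lists $\mathcal V_n$ from $\mathcal U_n$ such that $f=\sum_nf_{\mathcal V_n}$ is infinite on $Y$. The function $f$ is lower semicontinuous on $Z$, and $\int f\,d\mu\le\varepsilon$ for all $\mu\in M$. So $\{f>1\}$ is an open neighbourhood of $Y$ of measure at most $\varepsilon$ for every $\mu\in M$. Apply Lemma 2.2(b).

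### Proof of Theorem A: necessity

Assume that Prohorov's theorem holds in $X$.

**Lemma 4.1.** *Let $\mathcal U_{n,l}$, for $1\le l\le n<\omega$, be $k$-covers of $Y$. There is an open $O\supseteq Y$ such that, for each compact $K\subseteq O$, there are lists $\mathcal V_{n,l}$ from $\mathcal U_{n,l}$ with*
$$\sum_{n,l}f_{\mathcal V_{n,l}}\ge1\quad\text{on }K\cap Y.$$

*Proof.* Let $\mathcal W_n$ be the family of open $W\subseteq Z$ such that, for every $l\le n$, the set $W\cap Y$ lies in a member of $\mathcal U_{n,l}$. Every compact subset of $Y$ lies in a member of $\mathcal W_n$. Thus
$$M=\{\mu\in\mathcal M(Z):\mu(W)\le1/n\text{ for all }n\ge1\text{ and }W\in\mathcal W_n\}$$
is compact, and its members vanish on all compact subsets of $Y$. By Lemma 2.2(b), there is an open $O\supseteq Y$ with $\mu(O)\le1/4$ for all $\mu\in M$.

Let $K\subseteq O$ be compact and nonempty. Consider the finite sums
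$$h=a_0+\sum_{n,i}a_{n,i}\mathbf 1_{W_{n,i}},\qquad W_{n,i}\in\mathcal W_n,\qquad a_0+\sum_{n,i}\frac{a_{n,i}}n\le\frac12,\tag{4}$$
with nonnegative coefficients. Let $\mathcal C$ be the convex set of all $g\in C(K)$ such that $g\le h$ on $K$ for some such $h$.

We claim that $\mathcal C$ meets the open convex set $\mathcal D=\{g\in C(K):\min g>1\}$. Otherwise the Hahn–Banach theorem gives a nonzero functional $\nu$ with $\sup_{\mathcal C}\nu\le\inf_{\mathcal D}\nu$. Since $\nu$ is bounded below on $\mathcal D$, it is positive. Normalize it to a probability measure on $K$. Then $\int g\,d\nu\le1$ for all $g\in\mathcal C$.

If $W\in\mathcal W_n$ and $g\in C(K)$ satisfies $g\le\mathbf 1_W$, then $\frac n2g\in\mathcal C$. Hence $\nu(W)\le2/n$, and so $\nu/2\in M$. But $(\nu/2)(O)=1/2$, contradicting the choice of $O$. This proves the claim.

Thus some $h$ as in (4) has $\inf_Kh>1$. After decreasing the coefficients slightly, we may assume that they are rational and that $h\ge1$ on $K$. Put $a_n=\sum_ia_{n,i}$ for $n\ge1$. Since the coefficients are rational, there is a list $\mathcal V_n$ from $\mathcal W_n$ with
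$$a_nf_{\mathcal V_n}=\sum_ia_{n,i}\mathbf 1_{W_{n,i}}.$$
If $a_n=0$, take any list. By (4), $a_0\le1/2$ and $a_n\le n/2$. Therefore, on $K$,
$$\sum_{n\ge1}nf_{\mathcal V_n}\ge2\sum_{n\ge1}a_nf_{\mathcal V_n}=2(h-a_0)\ge1.$$
For each $l\le n$, obtain $\mathcal V_{n,l}$ by replacing every entry $W$ of $\mathcal V_n$ by a member of $\mathcal U_{n,l}$ containing $W\cap Y$. ∎

Now index a given sequence of $k$-covers as $\mathcal U^j_{n,l}$, where $j\in\omega$ and $1\le l\le n$. For each $j$, Lemma 4.1 gives an open set $O_j\supseteq Y$.

By Theorem B, $Y$ is Menger. Apply this to the covers of $Y$ by open sets whose closures lie in $O_j$. We obtain compact sets $K_j\subseteq O_j$ with $Y\subseteq\bigcup_jK_j$. The lists that Lemma 4.1 supplies for the sets $K_j$ satisfy
$$\sum_{j,n,l}f_{\mathcal V^j_{n,l}}\ge1\quad\text{on }Y.$$
So $Y$ has (F). ∎

Property (F) is preserved by continuous images. Theorem A therefore gives a transfer principle for separable metrizable spaces: if Prohorov's theorem holds in $X$, and the remainder of a metrizable compactification of $X'$ is a continuous image of such a remainder of $X$, then it holds in $X'$.

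### Proof of Corollary C

By Theorem A, it suffices to show that a nonempty $Y\subseteq[0,1]$ with (F) and with no Cantor subset is Rothberger. Such a $Y$ is zero-dimensional, and its compact subsets are countable.

Divide a given sequence of open covers into finite groups, the $k$-th of size $(k+1)2^k$. Let $\mathcal W_k$ be a partition of $Y$ into open sets that refines every cover in the $k$-th group. Since compact subsets of $Y$ are countable,
$$\mathcal U_n=\Big\{\bigcup_{k\ge n}W_k:W_k\in\mathcal W_k\Big\}$$
is a $k$-cover. Choose lists $\mathcal V_n$ as in (F), and fix a representation of each entry in this form.

For $k\ge n$ and $W\in\mathcal W_k$, let $p_{n,k}(W)$ be the proportion of entries of $\mathcal V_n$ whose $k$-th term is $W$. The weight $p_k=\sum_{n\le k}p_{n,k}$ has total mass $k+1$. Let $W_k(y)$ be the member of $\mathcal W_k$ containing $y$. Then
$$\sum_kp_k(W_k(y))\ge\sum_nf_{\mathcal V_n}(y)=\infty.$$
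So the sets $W\in\mathcal W_k$ with $p_k(W)\ge2^{-k}$, taken over all $k$, cover $Y$. For each $k$ there are at most $(k+1)2^k$ of them. Enlarge them to members of distinct covers in the $k$-th group. ∎

## 5. Proof of Theorem D

In this section $Z=2^\omega$, which embeds in $[0,1]$.

### 5.1. A construction from (L)

Give $Z$ the metric in which the cylinder $[s]$ has diameter $2^{-|s|}$. "Dimension" will mean Hausdorff dimension. For $k\ge1$, let
$$\Phi_k=\{\nu\in\mathcal M(Z):\nu([s])\le2^{-|s|/k}\text{ for all }s\in2^{<\omega}\}.$$
These sets are compact and convex, and their members vanish on sets of dimension zero. By Frostman's lemma [10, Chapter 8], every Borel set of positive dimension has positive measure for some member of some $\Phi_k$.

**Step 1.** *There are sets $H_\xi$, $\xi<\omega_1$, of dimension zero such that every set of dimension zero lies in one of them.*

Let $E$ have dimension zero, and fix $k\ge1$. For each $i\ge1$, cover $E$ by cylinders $[s]$ with $\sum2^{-|s|/k}\le2^{-i}$. Let $E_n$ be the set of strings of length $n$ used in these covers. Then $|E_n|\le2^{n/k}$, and every $x\in E$ satisfies $x|n\in E_n$ for infinitely many $n$.

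Apply (L) to the finite sets $\{F\subseteq2^n:|F|\le2^{n/k}\}$. We obtain sets $H_{k,\eta}$, $\eta<\omega_1$, of the form
$$\{x:x|n\in F_n\text{ for infinitely many }n\},\qquad |F_n|\le(n+1)2^{n/k},$$
such that every set of dimension zero lies in one of them. Each $H_{k,\eta}$ is a $G_\delta$ set of dimension at most $1/k$. The sets
$$H_\xi=\bigcap_k\bigcup_{\eta<\xi}H_{k,\eta}$$
are as required. The argument also shows that every set of dimension zero lies in a $G_\delta$ set of dimension zero.

**Step 2.** *There are $\sigma$-compact sets $R_\xi$, $\xi<\omega_1$, such that every $\mu\in\mathcal M(Z)$ is carried by one of them, and $Z\setminus\bigcup_{\eta\le\xi}R_\eta$ has dimension one for every $\xi$.*

The integer intervals $J_j=[j^3,j^3+2j]$ are disjoint, and their union $J$ has density zero. For a given $\mu$, at most $2^j$ patterns $s\in2^{J_j}$ satisfy $\mu\{x:x|J_j=s\}>2^{-j}$.

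Apply (L) to these sets of patterns. The union of $j+1$ such sets omits a pattern, because $(j+1)2^j<2^{2j+1}$. We therefore get sequences $(s_j^\xi)_j$, $\xi<\omega_1$, such that for each $\mu$ there is $\xi$ with
$$\mu\{x:x|J_j=s_j^\xi\}\le2^{-j}\quad\text{for all }j.$$
By the Borel–Cantelli lemma, this $\mu$ is carried by
$$R_\xi=\{x:x|J_j\ne s^\xi_j\text{ for all but finitely many }j\}.$$

Given $\xi<\omega_1$, choose $c\in2^J$ such that, for each $\eta\le\xi$, we have $c|J_j=s_j^\eta$ for infinitely many $j$. The set $\{x:x|J=c\}$ misses $\bigcup_{\eta\le\xi}R_\eta$. It has dimension one because $J$ has density zero.

**Step 3: the space.** Recursively choose $G_\delta$ sets $N_\xi$ of dimension zero and points $a_\xi$ with
$$N_\xi\supseteq H_\xi\cup\bigcup_{\eta<\xi}(N_\eta\cup\{a_\eta\}),\qquad a_\xi\notin N_\xi\cup\bigcup_{\eta\le\xi}R_\eta.$$
Put
$$Y=\bigcup_{\xi<\omega_1}(R_\xi\setminus N_\xi),\qquad X=Z\setminus Y.$$
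Each set $R_\xi\setminus N_\xi$ is $\sigma$-compact. We record three properties.

(i) *If $E$ has dimension zero, then $Y\cap E$ lies in a $\sigma$-compact subset of $Y$.* Indeed, $E\subseteq N_\xi$ for some $\xi$, so $Y\cap E\subseteq\bigcup_{\eta<\xi}(R_\eta\setminus N_\eta)$.

(ii) *A measure vanishing on all compact subsets of $Y$ is carried by a set of dimension zero.* Indeed, it is carried by some $R_\xi$ and vanishes on $R_\xi\setminus N_\xi$.

(iii) *$X$ has positive dimension.* Indeed, $a_\xi\in X\setminus H_\xi$ for every $\xi$.

If $X$ were Borel, then (iii) and Frostman's lemma would give a nonzero member of some $\Phi_k$ carried by $X$. This contradicts (ii). Hence $X$ is not Polish.

**Step 4: Prohorov's theorem holds in $X$.** Let $M$ be a nonempty compact set of measures vanishing on all compact subsets of $Y$. By Lemma 2.1, its closed convex hull has the same property, since the condition $\mu(U)\le\varepsilon$ is closed and convex for open $U$. So assume that $M$ is convex.

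By (ii), every $\mu\in M$ is singular to every $\nu\in\Phi_k$. Thus
$$\inf_{g\in C(Z,[0,1])}\left(\int(1-g)\,d\mu+\int g\,d\nu\right)=0.$$
The expression in parentheses is affine in $g$. It is also continuous and affine in $(\mu,\nu)$ on the compact convex set $M\times\Phi_k$. By the minimax theorem, it can be made uniformly small on $M\times\Phi_k$ by a single function $g$.

Fix $\varepsilon>0$. Taking sets of the form $\{g\ge1/2\}$, we obtain compact sets $K_{k,i}$, for $k,i\ge1$, such that
$$\mu(Z\setminus K_{k,i})+\nu(K_{k,i})\le\varepsilon2^{-k-i}\qquad(\mu\in M,\ \nu\in\Phi_k).$$
Let $K=\bigcap_{k,i}K_{k,i}$. Then $\mu(Z\setminus K)\le\varepsilon$ for all $\mu\in M$. Also, $K$ is null for all members of every $\Phi_k$, so $K$ has dimension zero.

By (i) and Lemma 2.1, there is an open $U\supseteq Y\cap K$ with $\mu(U)\le\varepsilon$ for all $\mu\in M$. The open set $U\cup(Z\setminus K)$ contains $Y$ and has measure at most $2\varepsilon$ for every $\mu\in M$. Lemma 2.2(b) finishes the proof. ∎

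### 5.2. A construction from $2^{\aleph_0}<2^{\aleph_1}$ or $\diamondsuit(2,=)$

The principle $\diamondsuit(2,=)$ says the following. If $F:2^{<\omega_1}\to2$ is Borel on each level $2^\alpha$, then there is $g\in2^{\omega_1}$ such that, for every $f\in2^{\omega_1}$, the set $\{\alpha:g(\alpha)=F(f|\alpha)\}$ is stationary.

We adapt a halving construction that Hrušák and Ramos-García [7] used to obtain Fréchet groups. Identify $Z$ with $\mathcal P(\omega)$, and write $\subseteq^*$ for inclusion modulo finite sets.

For $s\in2^{<\omega_1}$ we define sets $A_s\subseteq B_s\subseteq\omega$, with $B_s\setminus A_s$ infinite, such that
$$s\subseteq t\quad\Longrightarrow\quad A_s\subseteq^*A_t\subseteq B_t\subseteq^*B_s.$$
Start with $A_\emptyset=\emptyset$ and $B_\emptyset=\omega$. At a successor step, let $D_s$ consist of $A_s$ and every second element of $B_s\setminus A_s$. Put
$$(A_{s0},B_{s0})=(A_s,D_s),\qquad(A_{s1},B_{s1})=(D_s,B_s).$$

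At a limit level $\alpha$, fix an increasing cofinal sequence $(\alpha_n)$. For $s\in2^\alpha$, write $A^n=A_{s|\alpha_n}$ and $B^n=B_{s|\alpha_n}$. Let $k_0=0$. Let $k_{n+1}>k_n$ be least such that $[k_n,k_{n+1})$ meets $B^n\setminus A^n$ and
$$A^n\setminus k_{n+1}\subseteq A^{n+1},\qquad B^{n+1}\setminus k_{n+1}\subseteq B^n.$$
Let $A_s$ and $B_s$ agree with $A^n$ and $B^n$ on $[k_n,k_{n+1})$. All these assignments are Borel on each level.

For $g\in2^{\omega_1}$, write $A_\alpha=A_{g|\alpha}$ and $B_\alpha=B_{g|\alpha}$. We claim that either hypothesis gives a $g$ with the following property:

$$\text{every $\boldsymbol\Sigma^0_3$ subset of $Z$ containing all the $A_\alpha$ contains some $B_\alpha$.}\tag{5}$$

Two different branches cannot have the same counterexample to (5). If they split at $s$, that set would have to both contain and omit $D_s$. So at most $2^{\aleph_0}$ branches fail (5), and $2^{\aleph_0}<2^{\aleph_1}$ suffices.

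Under $\diamondsuit(2,=)$, let $\mathcal H_r$, $r\in2^\omega$, be the sections of a universal $\boldsymbol\Sigma^0_3$ set. Put $F(r^\frown s)=0$ if $D_s\in\mathcal H_r$, and let $F=1$ in all other cases. Take the corresponding $g$.

Given $r$, apply the principle to $f=r^\frown g$. There is $\alpha\ge\omega^2$ with $g(\alpha)=F(r^\frown(g|\alpha))$. If this value is $0$, then $B_{\alpha+1}\in\mathcal H_r$. If it is $1$, then $A_{\alpha+1}\notin\mathcal H_r$. This proves (5).

Now let
$$Y=\{y\subseteq\omega:y\subseteq^*A_\alpha\text{ for some }\alpha<\omega_1\}.$$
This set contains every $A_\alpha$ and no $B_\alpha$. By (5) it is not $\sigma$-compact, so $X=Z\setminus Y$ is not Polish.

To verify (F), let $\mathcal U_n$ be $k$-covers of $Y$, with their members extended to open subsets of $Z$. The set
$$\mathcal H=\{a\subseteq\omega:\forall n\ \exists U\in\mathcal U_n\ \ \mathcal P(a\cup n)\subseteq U\}$$
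is $G_\delta$. It contains every $A_\alpha$, because $\mathcal P(A_\alpha\cup n)$ is a compact subset of $Y$. By (5), it contains some $B_\beta$.

Choose $U_n\in\mathcal U_n$ containing $\mathcal P(B_\beta\cup n)$. Every $y\in Y$ satisfies $y\subseteq^*B_\beta$, so it belongs to all but finitely many $U_n$. Thus one-element lists witness (F). By Theorem A, Prohorov's theorem holds in $X$. ∎

## 6. Proof of Theorem E

### Part (a)

Let $E$ be $\mathbb Z$ with the Bohr topology, the weakest topology making all characters $n\mapsto e^{in\theta}$ continuous. This group is precompact, so every nonempty open set has bounded gaps.

Choose $q:\mathbb Z\to\mathbb Q$ such that every fibre contains arbitrarily long intervals. Then every fibre is dense in $E$. Let
$$X=\{(q(n),n):n\in\mathbb Z\}\subseteq\mathbb Q\times E.$$
For open $A\subseteq\mathbb Q$ and nonempty open $B\subseteq E$, the projection of $X\cap(A\times B)$ to $\mathbb Q$ is $A$. So the projection $X\to\mathbb Q$ is a continuous open surjection.

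Identify the underlying set of $X$ with $\mathbb Z$, and let $M$ be a weakly compact set of probability measures on $X$. A character with $\theta/\pi$ irrational maps $X$ continuously and injectively into the circle. It induces a continuous injection of $M$ into the space of probability measures on the circle. Hence $M$ is metrizable.

If $\mu_j\to\mu$ in $M$, then the Fourier transforms converge pointwise. Fourier inversion and dominated convergence give $\mu_j(\{n\})\to\mu(\{n\})$ for every $n$. By Scheffé's lemma, $\mu_j\to\mu$ in $\ell^1(\mathbb Z)$. Thus $M$ is compact in $\ell^1(\mathbb Z)$, and finite sets witness its uniform tightness. ∎

### Part (b)

Let $V=2^\omega$, with the coin-tossing measure $\lambda$. Let $T=V\times V$ and $Z=T\times V$, and let $\pi:Z\to T$ be the projection. For subsets of $T$, "null" refers to $\lambda\times\lambda$.

A *condition* is a triple $(S,Q,D)$ such that:

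- $S\subseteq Z$ is $\sigma$-compact, and $\pi(S)$ is null;
- $Q\subseteq Z$ is $\sigma$-compact, and every section $Q_t\subseteq V$ is meagre;
- $D\subseteq T$ is countable, and its points have distinct first coordinates;
- $S$ is disjoint from $Q\cup(D\times V)$.

A countable increasing union of conditions is a condition. Every condition can be extended to meet any one of the following requirements.

1. *Given $t\in T$, either $t\in D$ or $S_t$ is dense.* If $t\notin D$, add to $S_t$ a countable dense subset of $V\setminus Q_t$.

2. *Given a null Borel set $N\subseteq T$, we have $D\not\subseteq N$.* Add to $D$ a point outside $N\cup\pi(S)$ with a new first coordinate.

3. *Given $\mu\in\mathcal M(Z)$, the set $S\cup Q$ carries $\mu$.* Choose a meagre $\sigma$-compact $B\subseteq V$ such that $T\times B$ carries $\mu$. Add to $Q$ a $\sigma$-compact subset of $(T\times B)\setminus S$ of full measure in that set.

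4. *Given a compact $M\subseteq\mathcal M(Z)$, either $\mu(Q)>0$ for some $\mu\in M$, or $Z\setminus S$ is $M$-small.* If some $\mu\in M$ is not carried by $S$, use the extension in 3. Otherwise choose a null $G_\delta$ set $G\supseteq\pi(S)$. The $\sigma$-compact set
$$Q\cup(D\times V)\cup((T\setminus G)\times V)$$
is disjoint from $S$, so it is $M$-small by Lemma 2.1. Choose compact sets $K_n$ disjoint from it with $\sup_{\mu\in M}\mu(Z\setminus K_n)\le2^{-n}$, and add them to $S$.

Under CH there are $\aleph_1$ requirements. Meet them all along an increasing $\omega_1$-sequence of conditions. Let $X$ be the union of the sets $S$, and let $D^*$ be the union of the sets $D$.

By 3, $X$ is universally measurable. By 4 and Lemma 2.2(a), it is Prohorov. By 1, $\pi(X)=T\setminus D^*$ and every nonempty section of $X$ is dense. Hence $\pi:X\to T\setminus D^*$ is open.

The set $D^*$ meets each line $\{u\}\times V$ at most once. So every member of the compact set $\{\delta_u\times\lambda:u\in V\}$ is carried by $T\setminus D^*$. If $T\setminus D^*$ were Prohorov, Lemma 2.2(a) and Fubini's theorem would make $D^*$ null. This contradicts 2.

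Finally, recall that a space is *consonant* if, for every Scott-open family $\mathcal H$ of open sets and every $U\in\mathcal H$, there is a compact $K\subseteq U$ all of whose open neighbourhoods belong to $\mathcal H$. A continuous open surjection $p$ preserves this property: apply it to the Scott-open family $\{W:p(W)\in\mathcal H\}$ and the set $p^{-1}(U)$, and take the image of the resulting compact set. If $X$ were consonant, then $T\setminus D^*$ would be consonant, and hence Prohorov by [3]. So $X$ is not consonant. ∎
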